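# A short proof of Miyamoto's theorem on two Ising vectors whose involutions generate $S_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyamoto determined the inner product of two Ising vectors whose involutions generate $S_3$, together with the central charge and the weight two space of the vertex algebra they generate. We give a short proof. The inner product comes from one linear equation, and the weight two space from one inequality. We also prove directly a reduction for which the original argument used an injectivity statement that fails in general.

## 1. The theorem

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a real vertex operator algebra (VOA) with $V_0=\mathbb R\mathbf 1$ and $V_1=0$. Its invariant form, normalized by $\langle\mathbf 1,\mathbf 1\rangle=1$, is positive definite. An *Ising vector* is a Virasoro vector $x\in V_2$ generating $L(\frac12,0)$, and $\tau_x$ is its Miyamoto involution.

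**Theorem** (Miyamoto [M2]). *Let $e\ne f$ be Ising vectors and let $U$ be the vertex subalgebra they generate. Assume that $\tau_e\tau_f$ has order three and that*

$$\tau_x\neq1\text{ on }V\text{ for every Ising vector }x\in U.\tag{$*$}$$

*Then $U$ is a VOA with its own Virasoro element $\omega$, the algebra $U_2$ is generated by $e$ and $f$, and one of the following holds.*

| type | $\langle e,f\rangle$ | central charge | $\dim U_2$ | subVOAs with Virasoro element $\omega$ |
|---|---|---|---|---|
| 3C | $1/2^8$ | $16/11$ | $3$ | $L(\frac12,0)\otimes L(\frac{21}{22},0)$ |
| 3A | $13/2^{10}$ | $58/35$ | $4$ | $L(\frac12,0)\otimes L(\frac{81}{70},0)$ and $L(\frac45,0)\otimes L(\frac67,0)$ |

*The same conclusions hold for $e\ne f$ under the sole hypothesis $\tau_ef=\tau_fe$.*

This contains Theorems 3.1, 4.3 and 5.3 and Proposition 5.2 of [M2], in the numbering of the arXiv version. (The $20/21$ in its abstract is a misprint for $21/22$.) The supplementary list in its Theorem 5.6 is deduced in Section 5.

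Miyamoto assumes $(*)$ for all Ising vectors of $V$. He asks that the form be definite on each $V_n$. This is equivalent to our assumption, because the Virasoro algebra of $e$ produces a vector of positive norm in each weight $n\ge2$.

### Previous proofs

**The inner product.** Miyamoto starts from $\tau_ef=\tau_fe$. He splits $f$ into eigenvectors of $e$, computes all their products and norms, and solves the resulting equations. Sakuma [S] obtains the two values from his general formulas for the algebra generated by two Ising vectors. His classification was later proved axiomatically in [IPSS], [HRS] and [FMS].

**The space $U_2$.** Those classifications concern the subalgebra of $V_2$ generated by $e$ and $f$, which could a priori be smaller than $U_2$. To prove equality, Miyamoto uses:

- the unitary highest weights at $c=21/22$;
- the fusion rules at $c=4/5$ and $c=6/7$;
- quantum Galois theory;
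- modules for the extensions $L(\frac45,0)\oplus L(\frac45,3)$ and $L(\frac67,0)\oplus L(\frac67,5)$.

The later determinations of $U$ in [SY], [Z] and [JZ] build on this result. I know of no other proof of it.

**The reduction to $\tau_ef=\tau_fe$.** The arXiv version of [M2] deduces this equality from the assertion that $x\mapsto\tau_x$ is injective when no $\tau_x$ is trivial. That assertion is false in general (see the end of Section 4). The equality can be recovered from Sakuma's full classification and the structure of the 2A- and 6A-algebras; see [LY, Theorems 2.7, 2.9 and 2.13].

### What is new

The contribution is the proof. Section 3 derives all the conclusions from $\tau_ef=\tau_fe$, using only positivity and the two involutions attached to an Ising vector. It needs none of the four ingredients listed above and no multiplication table of eigenvectors. Section 4 proves the reduction without Sakuma's classification.

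Three ideas are borrowed. The invariant $\alpha(x,y)$ below is Sakuma's. The eigenvector decomposition of $f$ and the passage to an orthogonal complement $T$ are Miyamoto's. His Lemma 5.4 compares eigenvalues on the part of $T$ fixed by $\tau_e\tau_f$. We bound a quadratic form instead, which treats all of $T$ at once.

## 2. Standard facts

For $x\in V_2$ write $Y(x,z)=\sum x_nz^{-n-2}$. The adjoint of $x_n$ is $x_{-n}$. The product $xy=x_0y$ on $V_2$ is commutative, and

$$x_1y=0,\qquad x_2y=\langle x,y\rangle\mathbf 1,\qquad \langle xy,t\rangle=\langle y,xt\rangle .$$

A nonzero $x$ with $x^2=2x$ is a Virasoro vector of central charge $c=2\langle x,x\rangle$. By positivity it generates the simple VOA $L(c,0)$.

**(F1) Positivity.** For a Virasoro vector $x$ and $t\in V_2$, the relation $[x_1,x_{-1}]=2x_0$ gives

$$\|x_{-1}t\|^2=2\langle xt,t\rangle .$$

So multiplication by $x$ has no negative eigenvalue.

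If $xt=0$, then $x_{-1}t=0$ and $2\langle x,t\rangle=\langle x,xt\rangle=0$. Hence $x_nt=0$ for all $n\ge-1$, and by the commutator formula all modes of $x$ commute with all modes of $t$. In particular, two Virasoro vectors with product zero generate the tensor product of their Virasoro VOAs.

**(F2) The two involutions** ([DMZ], [M1]). For an Ising vector $x$, the space $V$ is a direct sum of modules $L(\frac12,h)$ with $h=0,\frac12,\frac1{16}$. The map $\tau_x$ acting on these by $1,1,-1$ is an automorphism of $V$. It satisfies $\tau_{\phi x}=\phi\tau_x\phi^{-1}$ for $\phi\in\operatorname{Aut}V$. The map $\sigma_x$ acting on the first two types by $1,-1$ is an automorphism of $V^{\tau_x}$.

A vector of $V_2$ orthogonal to $x$ is killed by every $x_n$ with $n>0$. Therefore

$$V_2=\mathbb Rx\oplus E_x(0)\oplus E_x(\tfrac12)\oplus E_x(\tfrac1{16}),$$

an orthogonal sum, where $E_x(h)$ is the $h$-eigenspace of multiplication by $x$. In particular, on $V_2$ the map $\tau_x$ is a polynomial in $x_0$.

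Call the vectors of $\mathbb Rx\oplus E_x(0)$ *even* and those of $E_x(\frac12)$ *odd*. Since $\sigma_x$ is an automorphism, products of such vectors obey the usual parity rule.

**(F3) Sakuma's invariant.** For Ising vectors $x,y$, the vector

$$\alpha(x,y)=xy-\tfrac1{16}(x+y)$$

has no component in $E_x(\frac1{16})$ or in $E_y(\frac1{16})$. So it is fixed by both $\tau_x$ and $\tau_y$.

## 3. The proof when $\tau_ef=\tau_fe$

Put $g=\tau_ef=\tau_fe\in U$. Then $e,f,g$ are distinct, and the involution of each interchanges the other two; for $g$, use $\tau_g=\tau_e\tau_f\tau_e$. Call such a triple a *triangle*. The group $H=\langle\tau_e,\tau_f\rangle$ induces all permutations of it. In this section parity refers to $e$.

Put $\lambda=4\langle e,f\rangle$ and write

$$f=p+d,\qquad g=p-d,\qquad p=\lambda e+a+b,$$

with $a\in E_e(0)$, $b\in E_e(\frac12)$ and $d\in E_e(\frac1{16})$. By (F3), the vectors

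$$s=e+f+g,\qquad w=2\alpha(e,f)+\tfrac1{16}s=2ef-\tfrac1{16}(e+f-g)$$

are fixed by $H$. Substituting $ef=2\lambda e+\frac12b+\frac1{16}d$ gives

$$w=ke+b,\qquad k=4\lambda-\tfrac1{16}.$$

Thus $ew=2ke+\frac12b=\frac12w+\frac32ke$. By symmetry, whenever $\{x,y,z\}=\{e,f,g\}$,

$$xy=\tfrac12w+\tfrac1{32}(x+y-z),\qquad xw=\tfrac12w+\tfrac32kx.\tag{1}$$

### Step 1. The inner product

Using $p=\frac12(f+g)$, $b=w-ke$ and (1), we find

$$p^2=p+\tfrac12fg=\tfrac{33}{32}p+\tfrac14w-\tfrac1{64}e,\qquad pb=\tfrac12w+\tfrac32kp-k\,ep .$$

The odd parts of $e,\ p,\ w,\ ep$ are $0,\ b,\ b,\ \frac12b$. So the odd parts of $p^2$ and $pb$ are $\frac{41}{32}b$ and $(\frac12+k)b$. But

$$p^2-2pb=(\lambda e+a)^2-b^2$$

is even. Hence

$$\left(\tfrac9{32}-2k\right)b=0 .$$

If $b\ne0$, then $k=\frac9{64}$. If $b=0$, then $w=ke$ is fixed by $H$, so $k=0$. With $\kappa=\frac12+\lambda-k$, the two cases are:

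| type | $b$ | $k$ | $\lambda=4\langle e,f\rangle$ | $\kappa$ |
|---|---|---|---|---|
| 3C | $0$ | $0$ | $1/64$ | $33/64$ |
| 3A | $\neq0$ | $9/64$ | $13/256$ | $105/256$ |

These are the stated inner products. Note that $\kappa>\frac13$ in both cases.

### Step 2. The Virasoro element

We have $s-2w=2\kappa e+2a$. Define

$$\omega=\frac{s-2w}{2\kappa},\qquad\text{so that}\qquad a=\kappa(\omega-e).\tag{2}$$

Then $e\omega=2e$. Since $H$ fixes $\omega$, also $f\omega=2f$.

Let $\Omega$ be the Virasoro element of $V$. Both $e$ and $f$ annihilate $\Omega-\omega$, so by (F1) their modes commute with those of $\Omega-\omega$. For $n\ge-1$ the operator $\Omega_n-\omega_n$ kills $\mathbf 1$, and therefore kills $U$. Thus $\omega_0$ and $\omega_{-1}$ are the grading and translation operators of $U$. In particular $\omega^2=2\omega$, and $\omega$ is a Virasoro element of $U$.

From $\omega=e+a/\kappa$ we get $\langle\omega,e\rangle=\frac14$ and $\langle\omega,w\rangle=\frac k4$. By symmetry $\langle\omega,s\rangle=\frac34$. So the central charge is

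$$2\langle\omega,\omega\rangle=\frac{3-2k}{4\kappa}=\frac{16}{11}\ \text{(3C)},\qquad \frac{58}{35}\ \text{(3A)}.$$

The vector $\omega-e$ is a Virasoro vector annihilated by $e$, of central charge $\frac{21}{22}$ or $\frac{81}{70}$ respectively.

By (1),

$$xs=\tfrac{33}{16}x+w\qquad(x=e,f,g).\tag{3}$$

In type 3A, summing (3) and using $w=\frac12s-\kappa\omega$ gives $s^2=\frac{57}{16}s-\frac{315}{256}\omega$. Equivalently,

$$v=\tfrac1{27}(32s-15\omega)\quad\text{satisfies}\quad v^2=2v.\tag{4}$$

Its central charge is $2\langle v,v\rangle=2\langle\omega,v\rangle=\frac1{27}\left(48-15\cdot\frac{58}{35}\right)=\frac67$. Hence $u=\omega-v$ is a Virasoro vector of central charge $\frac45$ with $uv=0$. Now (F1) gives all the subVOAs in the theorem.

### Step 3. The weight two space

Let

$$A=\operatorname{span}(e,f,g,w)=\operatorname{span}(e,a,b,d).$$

It lies in the subalgebra of $U_2$ generated by $e$ and $f$. We have $d\ne0$ since $f\ne g$, and $a\ne0$ since $H$ fixes $\omega$ but not $e$. So $\dim A$ is $3$ in type 3C and $4$ in type 3A.

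It remains to show that the orthogonal complement $T$ of $A$ in $U_2$ is zero. By (1), multiplication by each of $e,f,g$ preserves $A$, and hence $T$. By (F2), its eigenvalues on $T$ lie in $\{0,\frac1{16},\frac12\}$.

Suppose that $t\in T$ is a unit vector with $et=ht$ and $h\in\{0,\frac12\}$. Then $t^2$ is even, so it is orthogonal to $b$ and $d$. Using (2) and $\omega t=2t$, we obtain

$$\tfrac12\ \ge\ \langle ft,t\rangle=\langle f,t^2\rangle=\langle\lambda e+\kappa(\omega-e),\,t^2\rangle=\lambda h+\kappa(2-h)\ \ge\ \tfrac32\kappa\ >\ \tfrac12 ,$$

a contradiction.

So $e$ acts on $T$ as $\frac1{16}$. By symmetry so do $f$ and $g$, and $s$ acts as $\frac3{16}$.

- In type 3C, $\omega=\frac{32}{33}s$ acts on $T$ both as $\frac2{11}$ and as $2$.
- In type 3A, the Virasoro vector $v$ acts on $T$ as $\frac{6-30}{27}<0$, although by (F1) it has no negative eigenvalue.

In both cases $T=0$. This proves the theorem when $\tau_ef=\tau_fe$. ∎

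## 4. Order three and $(*)$ imply $\tau_ef=\tau_fe$

**Lemma 1.** *Let $\{e,f,g\}$ and $\{e',f',g'\}$ be triangles with $\tau_e=\tau_{e'}$ and $\tau_f=\tau_{f'}$. Then $ee'\ne0$.*

*Proof.* By (F3), $\alpha(e,f')$ is fixed by $\tau_e$ and $\tau_f$, hence by $\tau_g=\tau_{g'}$. Therefore $\alpha(e,f')=\alpha(f,e')$.

Suppose $ee'=0$. Then $e'\in E_e(0)$, and by (F1) multiplication by $e'$ preserves the eigenspaces of $e$. Let $a$ and $a'$ be the components of $f$ and $f'$ in $E_e(0)$. Taking $E_e(0)$-components in $\alpha(e,f')=\alpha(f,e')$ gives

$$a'=e'+a-16\,e'a .$$

Put $m=\langle e',a\rangle$. By (2) we have $a^2=2\kappa a$, so

$$\langle e'a,e'\rangle=2m,\qquad \langle e'a,a\rangle=2\kappa m .$$

In particular $m\ge0$, by (F1). Since $a$ is fixed by $\tau_{e'}=\tau_e$, it involves only the eigenvalues $0,\frac12,2$ of $e'$. Hence $\|e'a\|^2\ge\frac12\langle e'a,a\rangle=\kappa m$. Expanding the norm of $a'$ gives

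$$\begin{aligned}\|a'\|^2&=\tfrac14+\|a\|^2+256\|e'a\|^2+2m-64m-64\kappa m\\ &\ge\tfrac14+\|a\|^2+(192\kappa-62)m\ >\ \tfrac14,\end{aligned}$$

because $\kappa>\frac13$ and $a\ne0$. But $a'$ is an orthogonal projection of $f'$, and $\|f'\|^2=\frac14$. ∎

The next lemma is a case of the known relation for 2A-pairs ([M1], [LY, Theorem 2.9]). We include a proof. It uses the following fact from [FQS]: a unitary highest weight Virasoro module of central charge $\frac7{10}$ has highest weight $j/80$ with $j\in\{0,3,8,35,48,120\}$.

**Lemma 2.** *Let $x\ne y$ be Ising vectors with $\tau_x=\tau_y$ and $xy\ne0$. Then $z=x+y-4xy$ is an Ising vector with $\tau_z=1$.*

*Proof.* Parity refers to $x$. Put $\nu=4\langle x,y\rangle$. The vector $y$ is fixed by $\tau_x$; let $b$ be its odd part. Then $xy=2\nu x+\frac12b$. If $b=0$, then $\nu\ne0$, so $x$ is an eigenvector of $y$ not orthogonal to $y$. This forces $x=y$. Hence $b\ne0$.

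The odd part of $y^2=2y$ reads $(y-b)b=b$, so $yb$ has odd part $b$. Since $x$ is fixed by $\tau_y$, decomposing $x$ into eigenvectors of $y$ gives $y(yx)=\frac12yx+3\nu y$. The odd part of this equation is $(\nu+\frac12)b=(\frac14+3\nu)b$. Thus $\nu=\frac18$.

It follows that $z=y-2b=\sigma_xy$, which is an Ising vector. By symmetry $z=\sigma_yx$. Applying $\sigma_x$ and $\sigma_y$ to the definition of $z$ gives

$$4xy=x+y-z,\qquad 4xz=x+z-y,\qquad 4yz=y+z-x .$$

So $\eta=\frac45(x+y+z)$ acts as $2$ on $x,y,z$, and $\langle\eta,\eta\rangle=\frac35$. Hence $q=\eta-z$ is a Virasoro vector of central charge $\frac7{10}$. The vectors $z,\ q,\ x-y$ have $z$-eigenvalues $2,\ 0,\ \frac12$, so $\tau_z$ fixes $x$ and $y$.

Suppose $\tau_z\ne1$, and let $M$ be the lowest nonzero weight space of its $(-1)$-eigenspace. The positive modes of $x,y,z$ kill $M$, their zero modes preserve it, and $z_0=\frac1{16}$ on $M$. Since $x(\eta-x)=0$, (F1) shows that $x_0$ commutes with $\eta_0$. Hence $x_0$ commutes with $y_0$ on $M$.

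Take a common eigenvector in $M$, with eigenvalues $h,h'\in\{0,\frac12,\frac1{16}\}$. As $\tau_x=\tau_y$, both or neither equal $\frac1{16}$. So $h+h'\in\{0,\frac18,\frac12,1\}$. This vector is a highest weight vector for $q$, of weight

$$\frac{64(h+h')-1}{80}\in\left\{-\frac1{80},\ \frac7{80},\ \frac{31}{80},\ \frac{63}{80}\right\}.$$

None of these is allowed. ∎

**End of the proof of the theorem.** Suppose that $\tau_e\tau_f$ has order three, so that $H=\langle\tau_e,\tau_f\rangle\cong S_3$. The stabilizer of $e$ in $H$ contains and centralizes $\tau_e$, so it equals $\langle\tau_e\rangle$. Thus $x\mapsto\tau_x$ is an equivariant bijection from the orbit $He$ to the three involutions of $H$, and $He$ is a triangle. The same holds for $Hf$. Both orbits lie in $U$, by (F2).

Let $e'\in Hf$ be the vector with $\tau_{e'}=\tau_e$. Lemma 1, applied to the triangles $He$ and $Hf$, gives $ee'\ne0$. If $e'\ne e$, then Lemma 2 contradicts $(*)$. So $e'=e$, and $e$ and $f$ lie in one triangle. Hence $\tau_ef=\tau_fe$, and Section 3 applies. ∎

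**Remarks.** These are not used in the proof.

1. Hypothesis $(*)$ cannot be dropped. On the 6A-algebra, the generators satisfy $|\tau_e\tau_f|=3$ and $\langle e,f\rangle=5/2^{10}$ [LY, §2.4].

2. The map $x\mapsto\tau_x$ can fail to be injective even when no $\tau_x$ is trivial. The Ising vectors of the moonshine VOA $V^\natural$ correspond bijectively to the 2A-involutions of the Monster (see [M1] and [LY, §1]). Choose $x,y$ with $\zeta=\tau_x\tau_y$ in class 2B, and let $V=(V^\natural)^\zeta$. Then $x\ne y$ lie in $V$, and $\tau_x=\tau_y$ on $V$. By [DM], only $1$ and $\zeta$ act trivially on $V$. Neither is in class 2A, so no Ising vector of $V$ has trivial involution.

## 5. Supplement: Miyamoto's list in type 3A

Once $U_2$ is known, the list in [M2, Theorem 5.6] follows from three standard results.

- The sets of highest weights $\{0,\frac23,3\}$ at $c=\frac45$ and $\{0,\frac43,5\}$ at $c=\frac67$ are closed under fusion, with $3\times3=0$ and $5\times5=0$ [W].
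- A nonnegatively graded VOA with one-dimensional weight zero space and a nondegenerate invariant form is simple [Li].
- If a finite abelian group acts faithfully on a simple complex VOA, then every character has a nonzero eigenspace. These eigenspaces are pairwise inequivalent irreducible modules for the fixed subVOA [DM].

Put $[h,h']=L(\frac45,h)\otimes L(\frac67,h')$ over $\mathbb C$. Let $L\cong[0,0]$ be the subVOA of $K=\mathbb C\otimes U$ generated by $u$ and $v$. Let $K^j$ be the eigenspace of $\theta=\tau_e\tau_f$ on $K$ with eigenvalue $\exp(2\pi ij/3)$.

**Corollary.** *In type 3A, $K^1$ and $K^2$ are inequivalent, mutually contragredient $K^0$-modules, each isomorphic to $[\frac23,\frac43]$ over $L$. The subVOA $K^0$ is one of*

$$[0,0]\oplus[3,0],\qquad [0,0]\oplus[0,5],\qquad [0,0]\oplus[3,5],\qquad [0,0]\oplus[3,0]\oplus[0,5]\oplus[3,5].$$

*Proof.* The space $K_2$ has basis $u,\ v,\ e-f,\ f-g$. By (3) and (4), the last two are highest weight vectors of weight $(\frac23,\frac43)$. So $[\frac23,\frac43]$ occurs exactly twice in $K$, once in $K^1$ and once in $K^2$.

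By the fusion rules and integrality of weights, every other irreducible $L$-summand is $[h,h']$ with $h\in\{0,3\}$ and $h'\in\{0,5\}$. Their sum $N$ is a subVOA graded by $(\mathbb Z/2)^2$. Its identity component is $L$, since $\dim K_0=1$. Distinct isotypic components are orthogonal, so the form is nondegenerate on $N$ as well as on $K$. Hence both are simple.

By [DM], the nonzero components of $N$ are irreducible and are indexed by a subgroup $J\le(\mathbb Z/2)^2$. The group $H$ commutes with $L$, so it acts on each component by scalars. The commutator $\theta$ therefore acts trivially, and $N=K^0$.

The invariant form pairs $K^1$ with $K^2$. By [DM] they are inequivalent over $K^0$, so $K^0\ne L$. The four nonzero subgroups $J$ give the four cases. ∎

The signs in Miyamoto's notation label the module structures on $K^1$ and $K^2$. Suppose $[3,0]$ occurs. The two module structures $W(\frac23,\pm)$ on $L(\frac45,\frac23)$ over $L(\frac45,0)\oplus L(\frac45,3)$ are contragredient to each other [KMY], so $K^1$ and $K^2$ are their isotypic components. Thus $\theta$ is the 3-state Potts automorphism, for a suitable labelling of the signs. This is the last clause of [M2, Theorem 5.6]. Sakuma and Yamauchi [SY] later showed that only the fourth case occurs; we do not reprove that refinement.

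## References

[DM] C. Dong, G. Mason, On quantum Galois theory, *Duke Math. J.* 86 (1997), 305–321.

[DMZ] C. Dong, G. Mason, Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, *Proc. Sympos. Pure Math.* 56, Part 2 (1994), 295–316.

[FMS] C. Franchi, M. Mainardis, S. Shpectorov, 2-generated axial algebras of Monster type, arXiv:2101.10315.

[FQS] D. Friedan, Z. Qiu, S. Shenker, Details of the non-unitarity proof for highest weight representations of the Virasoro algebra, *Comm. Math. Phys.* 107 (1986), 535–542.

[HRS] J. I. Hall, F. Rehren, S. Shpectorov, Universal axial algebras and a theorem of Sakuma, *J. Algebra* 421 (2015), 394–424.

[IPSS] A. A. Ivanov, D. V. Pasechnik, Á. Seress, S. Shpectorov, Majorana representations of the symmetric group of degree 4, *J. Algebra* 324 (2010), 2432–2463.

[JZ] X. Jiao, W. Zheng, Vertex operator algebras generated by two Ising vectors, arXiv:2201.11359.

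[KMY] M. Kitazume, M. Miyamoto, H. Yamada, Ternary codes and vertex operator algebras, *J. Algebra* 223 (2000), 379–395.

[Li] H. Li, Symmetric invariant bilinear forms on vertex operator algebras, *J. Pure Appl. Algebra* 96 (1994), 279–297.

[LY] C. H. Lam, H. Yamauchi, The Conway–Miyamoto correspondences for the Fischer 3-transposition groups, arXiv:1604.04989.

[M1] M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, *J. Algebra* 179 (1996), 523–548.

[M2] M. Miyamoto, VOAs generated by two conformal vectors whose $\tau$-involutions generate $S_3$, arXiv:math/0112031; *J. Algebra* 268 (2003), 653–671.

[S] S. Sakuma, 6-transposition property of $\tau$-involutions of vertex operator algebras, *Int. Math. Res. Not.* (2007); arXiv:math/0608709.

[SY] S. Sakuma, H. Yamauchi, Vertex operator algebra with two Miyamoto involutions generating $S_3$, *J. Algebra* 267 (2003), 272–297; arXiv:math/0207117.

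[W] W. Wang, Rationality of Virasoro vertex operator algebras, *Int. Math. Res. Not.* (1993), 197–211.

[Z] W. Zheng, The VOAs generated by two Ising vectors $e$ and $f$ with $\langle e,f\rangle=1/2^8$ or $3/2^9$, arXiv:2002.11481.
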